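\documentclass[aps,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Glassy Transition and Jamming of the Sequential Random Walk\\
for Random $K$-Satisfiability at Large $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The process {\tt SEQSAT} receives the clauses of a random $K$-SAT formula one at a time and satisfies each of them by a random walk among the solutions of the earlier ones. Simulations for $4\le K\le 6$ suggested that it jams at the clustering transition, whereas a long-range frustration theory placed the jamming point at constraint density $2^K\ln 2+O(1)$. In this paper we analyze the process rigorously for large $K$. Let $\alpha_*=2^K\ln K/K$, the leading order of the clustering threshold. Up to density $(2^K/K)(\ln K-3\ln\ln K)$, {\tt SEQSAT} does not jam, and the mean logarithm of its waiting time is bounded by a constant independent of $K$. At density $(1+\epsilon)\alpha_*$ it has either jammed, or this mean exceeds a power of $K$. Its glassy transition therefore coincides with the clustering transition to leading order. We also prove that every sequential single-spin-flip process jams before density $(2+\epsilon)\alpha_*$, whatever its search rule and running time. The mean-field prediction is thus too large by a factor of order $K/\ln K$. The main tool is an inequality that bounds the departure of the walker from equilibrium in terms of its own waiting times.
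\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A random $K$-satisfiability ($K$-SAT) formula imposes $M=\alpha N$ random clauses on $N$ Boolean variables. For large $K$ it has solutions up to a constraint density $\alpha_s=2^K\ln2-O(1)$ \cite{DSS}. The solution space changes its structure much earlier, at the clustering transition $\alpha_d$ \cite{KMRSZ,AC}. Wang, Yin, Yu and Zhang \cite{WYYZa} recently proved that, with $\alpha_d$ defined by the onset of reconstruction,
\begin{equation}
\alpha_d=\frac{2^K}{K}\bigl(\ln K+\ln\ln K+\gamma_*+o_K(1)\bigr)\ ,\qquad \gamma_*\approx0.871\ .
\label{eq:alphad}
\end{equation}
This threshold describes a uniformly chosen solution. A search process that is out of equilibrium might stop before it or continue beyond it.

Zhou \cite{Zhou} introduced the process {\tt SEQSAT} to study this question. Clauses are added one by one. When a new clause is violated, an unbiased random walk is run on the solutions of the old subformula until the clause is satisfied. In simulations the walk became very slow and eventually jammed, at a density $\alpha_j$ that seemed to equal $\alpha_d$ for $K=4,5,6$. The same paper estimated the jamming point by a long-range frustration theory. The estimate agreed with the data for $K=3$, disagreed for $K=4$ and $6$, and grew as $2^K\ln2+O(1)$. By Eq.~(\ref{eq:alphad}) the two proposals differ at large $K$ by an unbounded factor. We know of no earlier rigorous determination of the scale of $\alpha_j$.

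In this work we show that the correct scale is
\begin{equation}
\alpha_*=\frac{2^K L}{K}\ ,\qquad L\equiv\ln K\ .
\end{equation}
The waiting times of {\tt SEQSAT} have a transition at $(1+o_K(1))\alpha_*$. The density at which it becomes permanently stuck lies between $(1-o_K(1))\alpha_*$ and $(2+o_K(1))\alpha_*$. The last bound also holds for Zhou's biased walk, and for every other rule that stays inside its current solution cluster and does not know the future clauses.

Adding constraints one at a time to define a jamming point was proposed by Krzakala and Kurchan \cite{KK}. The closest rigorous work is the incremental Glauber dynamics of Ref.~\cite{WYYZb}, which samples solutions in polynomial time up to $\alpha_d$ (see also Ref.~\cite{GSZ}). It uses the same moves as {\tt SEQSAT}, but it restores equilibrium by a prescribed long run after every clause. {\tt SEQSAT} stops at a hitting time and is never re-equilibrated. Neither those results nor the looseness and rigidity theorems for typical solutions \cite{AC,WYYZa} therefore apply to it. Our lower bound has the same leading order as the {\tt Fix} algorithm \cite{Fix} and the samplers; its content is that this particular process reaches that density. On the negative side, Bresler and Huang \cite{BH} showed that low-degree algorithms fail above about $4.911\,\alpha_*$. Their theorem needs a stability property of the algorithm, which is not available for a walk of unlimited duration. We borrow their method of adding replicas with a prescribed conditional entropy (see also Ref.~\cite{Wein}), and obtain the constants $1$ and $2$ for sequential processes without any stability assumption.

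\section{The random $K$-Satisfiability problem}
\label{sec:ksat}

A configuration is a vector $\sigma\in\{\pm1\}^N$. The clauses $c_1,c_2,\ldots$ are independent, and each is the disjunction of $K$ independent uniformly chosen literals. The subformula $F_m$ consists of the first $m$ clauses, and $M=\lfloor\alpha N\rfloor$. A {\em cluster} is a connected component of the set of solutions under single-spin flips.

Throughout, $K$ is a sufficiently large constant and $N\to\infty$. The symbols $o(\cdot)$ and $O(\cdot)$ in the proofs refer to this limit, and ``w.h.p.'' means with probability $1-o(1)$. We allow a variable to be repeated in a clause. The probability that $F_M$ has no such repetition is bounded away from zero, so all results also hold for clauses with $K$ distinct variables.

A clause is {\em critical} for variable $i$ at $\sigma$ if it is satisfied by $\sigma$ and becomes violated when $i$ is flipped. It can be critical for at most one variable. At a fixed $\sigma$, a random clause is violated with probability $2^{-K}$, and it is critical for a given variable with probability
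\begin{equation}
2^{-K}\bigl[1-(1-1/N)^K\bigr]\le K2^{-K}/N\ .
\label{eq:crit}
\end{equation}
A variable is {\em flippable} if no clause of the formula is critical for it. We will use the standard bound
\begin{equation}
\Prob(Y\ge t)\le(e\,\E Y/t)^t\qquad(t>0)
\label{eq:bin}
\end{equation}
for a binomial random variable $Y$.

\section{Random walk processes}
\label{sec:walk}

A {\em sequential process} holds a solution $\sigma^{(m)}$ of $F_m$, which lies in a cluster $C_m$. After reading $c_{m+1}$ it moves to a configuration $\sigma^{(m+1)}\in C_m$ that satisfies $c_{m+1}$. The choice may use any amount of computation and randomness, but it is independent of the later clauses. The process {\em jams} if $C_m$ contains no such configuration. Clearly $C_0\supseteq C_1\supseteq\cdots$.

{\tt SEQSAT} is the following sequential process. It starts from a uniformly random $\sigma^{(0)}$. Every variable carries a Poisson clock of rate one. Let $X^{(m)}_t$ be the walk, started at $\sigma^{(m)}$, in which a variable is flipped whenever its clock rings while it is flippable in $F_m$. Fresh clocks are used for each $m$. The waiting time $w_{m+1}$ is the first $t\ge0$ at which $X^{(m)}_t$ satisfies $c_{m+1}$, and $\sigma^{(m+1)}$ is the configuration at that time. A jam means $w_{m+1}=\infty$. For the analysis we let $X^{(m)}$ run forever, so that it is independent of $c_{m+1}$.

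The successive flips are exactly those of the unbiased walk of Ref.~\cite{Zhou}. Our unit of time is the Monte Carlo sweep, which includes rejected attempts, while Ref.~\cite{Zhou} counts accepted flips only. The jamming point does not depend on this choice.

About $\mu\equiv2^{-K}M$ of the first $M$ clauses are violated on arrival, and the others have $w_m=0$. We define the search time and the mean logarithmic waiting time as
\begin{equation}
\tau(\alpha)=\sum_{m\le M}w_m\ ,\qquad
\mathcal A(\alpha)=\frac1\mu\sum_{m\le M}\ln(1+w_m)\ .
\end{equation}
Both are infinite if the process has jammed. Physically, $\mathcal A$ is the mean activation barrier per violated clause.

Stopping at a hitting time biases the walker away from the uniform measure. To bound the bias we give each step a weight, in the spirit of nonequilibrium work relations \cite{Jarzynski}:
\begin{equation}
\varphi_m=\begin{cases}
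1 & \text{if $c_m$ is satisfied and not critical at $\sigma^{(m-1)}$,}\\
1-1/K & \text{if $c_m$ is critical at $\sigma^{(m-1)}$,}\\
1/[Kn(n+1)] & \text{if $c_m$ is violated by $\sigma^{(m-1)}$ and $n=\lceil w_m\rceil$.}
\end{cases}
\end{equation}
Let $\Gamma_m=-\sum_{l\le m}\ln\varphi_l$, with $\Gamma_m=\infty$ after a jam.

\begin{lemma}
\label{lem:weight}
For every fixed sequence of clauses, every $m$ and every $\sigma$,
\begin{equation}
f_m(\sigma)\equiv\E\bigl[e^{-\Gamma_m};\ \sigma^{(m)}=\sigma\bigr]\le2^{-N}\,{\bf1}\{\sigma\text{ solves }F_m\}\ .
\label{eq:weight}
\end{equation}
\end{lemma}

\pf
The claim holds for $m=0$; assume it for $m$. Let $\Omega$ be the set of solutions of $F_m$ that violate $c_{m+1}$. The transition kernel of the walk killed on leaving $\Omega$ is symmetric and has row sums at most one, so its column sums are at most one too. Hence the weighted mass at each point of $\Omega$ stays at most $2^{-N}$ at all times.

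Let $\sigma$ solve $F_{m+1}$. If $c_{m+1}$ is not critical at $\sigma$, then $\sigma$ has no neighbor in $\Omega$, and $f_{m+1}(\sigma)=f_m(\sigma)$. If it is critical, then $\sigma$ has at most one neighbor in $\Omega$, from which it is entered at rate one. The mass entering during $(n-1,n]$ is then at most $2^{-N}$, and
\[
f_{m+1}(\sigma)\le2^{-N}\Bigl[1-\frac1K+\frac1K\sum_{n\ge1}\frac1{n(n+1)}\Bigr]=2^{-N}\ .
\]
\epf

Averaging over the clauses gives, for any property $\mathcal B$ of a formula and a configuration,
\begin{equation}
\Prob\bigl[\Gamma_m\le\Gamma,\ \mathcal B(F_m,\sigma^{(m)})\bigr]
\le e^{\Gamma}\max_\sigma\Prob\bigl[\sigma\text{ solves }F_m,\ \mathcal B(F_m,\sigma)\bigr]\ .
\label{eq:transfer}
\end{equation}
This plays the role of the planting argument of Ref.~\cite{AC} for a configuration that is not uniformly distributed.

Each clause is independent of the configuration that it meets. So w.h.p.\ at most $1.1K\mu$ of the first $M$ clauses are critical on arrival, and at most $1.1\mu$ are violated. A critical clause contributes at most $2/K$ to $\Gamma_m$, and a violated clause $c_l$ at most $\ln(2K)+2\ln(1+w_l)$. Thus w.h.p.
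\begin{equation}
\Gamma_m\le2L\mu+2\sum_{l\le m}\ln(1+w_l)\qquad\text{for all }m\le M\ .
\label{eq:budget}
\end{equation}

\section{Results and interpretation}
\label{sec:results}

\begin{theorem}
\label{thm:main}
Fix $0<\epsilon\le1/2$ and let $K$ be sufficiently large in terms of $\epsilon$. Each of the following holds w.h.p.
\begin{itemize}
\item[(a)] For fixed $0<\alpha\le(2^K/K)(L-3\ln L)$, {\tt SEQSAT} satisfies all $M$ clauses, with $\mathcal A(\alpha)\le1$ and $\tau(\alpha)\le\exp(N^{15/L})$.
\item[(b)] For $\alpha=(1+\epsilon)\alpha_*$, either {\tt SEQSAT} has jammed or $\mathcal A(\alpha)\ge K^{\epsilon^2/1250}$.
\item[(c)] Any given sequential process jams before density $(2+\epsilon)\alpha_*$.
\end{itemize}
\end{theorem}

In simulations the jamming point is identified by a cutoff on the waiting time \cite{ZhouB}. Parts (a) and (b) locate a transition of this kind. For any fixed cutoff $\mathcal A_0>1$, the density at which $\mathcal A$ first exceeds $\mathcal A_0$ is $(1+o_K(1))\alpha_*$, which equals $\alpha_d$ to leading order. Parts (a) and (c) bound the density $\alpha_j$ of the permanent jam:
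\begin{equation}
(1-o_K(1))\,\alpha_d\le\alpha_j\le(2+o_K(1))\,\alpha_d\ .
\label{eq:strict}
\end{equation}
In particular $\alpha_j/(2^K\ln2)\to0$ as $K\to\infty$.

The mechanism is a feedback between waiting times and equilibrium. By Eqs.~(\ref{eq:transfer}) and (\ref{eq:budget}), a walker whose waits have been short cannot be at a very atypical solution. Below $\alpha_*$ such a walker sees many flippable variables, and so its next waits are short as well. Above $\alpha_*$ such a walker is confined to a cluster that is too small to survive the next clauses.

\section{Absence of jamming below the clustering scale}
\label{sec:lower}

In this section we prove part (a). Here $K\mu\le LN$ and $M\le2^KN$. We set $\rho=L^3/(2K)$ and $\Gamma_*=3L^2N/K$, and for $r\ge1$,
\begin{equation}
s_r=L^{-2}K^{-(r-1)/2}\ ,\qquad b_r=5^{Kr}\ ,\qquad T_r=\lceil e^{a_r}\rceil\ ,
\end{equation}
where $a_1=K^2$ and $a_r=b_r^2$ for $r\ge2$. Let $R$ be the least $r$ with $s_r\le N^{-2/K}$. Then $R\le2+4\ln N/(KL)$, so $b_R\le N^{7/L}$ and $MT_R\le\exp(N^{15/L})$ for large $N$.

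\subsection{Flippable variables}

Call a configuration {\em mobile} if it has at least $\rho N$ flippable variables. Let $G_m$ be the event that $X^{(m)}_t$ is mobile in $F_m$ for all $t\le T_R$.

\begin{lemma}
\label{lem:mobile}
W.h.p.\ there is no $m<M$ for which $\Gamma_m\le\Gamma_*$ and $G_m$ fails.
\end{lemma}

\pf
Fix $\sigma$. By Eq.~(\ref{eq:crit}), each variable is flippable in $F_m$ with probability at least $(1-K2^{-K}/N)^M\ge(2-o(1))\rho$. These are the events that bins are empty in a balls-and-bins experiment, so the Chernoff bound applies to their number \cite{DR}. Hence $\sigma$ fails to be mobile with probability at most $e^{-\rho N/5}$.

The kernel of $X^{(m)}$ is symmetric, so the bound (\ref{eq:weight}) holds for $X^{(m)}_t$ at every $t$. The weighted expected number of visits to any configuration up to time $T_R$ is therefore at most $2^{-N}(1+NT_R)$. Summing over the configurations that are not mobile and averaging over the formula, we get
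\[
\Prob[\Gamma_m\le\Gamma_*,\ G_m\text{ fails}]\le e^{\Gamma_*}(1+NT_R)\,e^{-\rho N/5}\ .
\]
This is exponentially small, because $\rho N/5=L^3N/(10K)\ge2\Gamma_*$ and $T_R=e^{o(N)}$. A union bound over $m$ finishes the proof.
\epf

\subsection{Local rearrangements}

Two variables are adjacent if they share a clause, and $B_r(i)$ denotes the ball of radius $r$ around $i$. Variable $i$ is {\em $r$-regular} if $|B_{r+1}(i)|\le b_r$ and the clauses meeting $B_r(i)$, together with their variables, form a tree in the factor graph. A repeated variable counts as a cycle.

\begin{lemma}
\label{lem:typical}
W.h.p.\ $F_M$, and hence every $F_m$ with $m\le M$, has the following properties.
\begin{itemize}
\item[(P1)] For every $\sigma$ and every set $W$ of at least $\rho N$ variables, at most $s_1N$ clauses are critical at $\sigma$ and avoid $W$.
\item[(P2)] For every $\sigma$, at most $3LN$ clauses are critical.
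\item[(P3)] For every set $S$ of at most $s_1N$ variables, at most $|S|/\sqrt K$ clauses have all their variables in $S$.
\item[(P4)] For every $r\le R$, at most $s_rN$ variables are not $r$-regular.
\end{itemize}
\end{lemma}

\pf
For fixed $\sigma$ and $W$, the count in (P1) is binomial with mean at most $K\mu(1-\rho)^K\le Le^{-L^3/2}N$. By Eq.~(\ref{eq:bin}) it reaches $N/L^2$ with probability at most $e^{-LN/3}$, and there are at most $4^N$ pairs $(\sigma,W)$. Likewise (P2) fails with probability at most $2^N(e/3)^{3LN}$.

For (P3), let $|S|=sN$ with $0<s\le L^{-2}$. The count has mean at most $2^Ks^KN$. The probability that some set of this size fails is at most
\[
(e/s)^{sN}\bigl(e\sqrt K\,2^Ks^{K-1}\bigr)^{sN/\sqrt K}\le s^{sN}\ ,
\]
and the sum of these bounds over the sizes $sN=1,2,\ldots,\lfloor s_1N\rfloor$ is $o(1)$.

For (P4), counting paths gives $\E|B_{r+1}(i)|\le2(K^22^K)^{r+1}\le K^{-2r}b_r$. In a breadth-first exploration from $i$, the probability of closing a cycle before more than $b_r$ variables are found is $O(b_r^2/N)$. This is at most $N^{-1/2}\le K^{-2r}$ for $r\le R$. So $i$ fails to be $r$-regular with probability at most $2K^{-2r}\le2^{-r}s_r$, and by Markov's inequality (P4) fails at a given $r$ with probability at most $2^{-r}$. For each fixed $r$ it fails with probability $o(1)$ by Chebyshev's inequality, since neighborhoods of fixed radius of two variables are asymptotically independent. We use the second bound for $r\le r_0$ and the first for $r>r_0$, and then let $r_0\to\infty$.
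\epf

The next lemma combines whitening \cite{Parisi,ART} with the tree-like rearrangements of Semerjian \cite{Semerjian}.

\begin{lemma}
\label{lem:repair}
Suppose that $F_m$ has (P1)--(P4), that the walk is at a mobile solution $\sigma$, and that $1\le r\le R$. Then, with at most $3s_rN$ exceptions, each variable is flipped during the next unit of time with probability at least $e^{-a_r/4}$.
\end{lemma}

\pf
Let $W_0$ be the set of flippable variables. Let $W_r$ consist of the variables all of whose critical clauses meet $W_{r-1}$. These sets increase with $r$, and the {\em level} of a variable is the first $r$ for which it belongs to $W_r$. A variable outside $W_r$ has a critical clause that avoids $W_{r-1}$, and different variables have different critical clauses. By (P1) at most $s_1N$ variables lie outside $W_1$. By (P3) and induction, at most $s_rN$ lie outside $W_r$.

Let $i\in W_r$ be $r$-regular. In each clause critical for $i$ we choose a helper variable of lower level, and we repeat this for each helper. The chosen variables, including $i$, lie in $B_r(i)$. Since there is no cycle, a clause containing two chosen variables must be one that links a variable to its helper, and it contains no third.

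Now flip every chosen variable once, with helpers preceding the variable they help. When a variable is flipped, each clause that was critical for it at $\sigma$ has already been satisfied by its helper. Every other clause in which its literal was true has a second true literal, on a variable that was not chosen. So all the flips are allowed.

The number $\ell$ of flips is at most $b_r$. For $r=1$ we also discard the variables with more than $3L^3$ critical clauses. By (P2) there are at most $s_1N$ of them, and for the others $\ell\le1+3L^3$. Altogether we have excluded at most $3s_rN$ variables.

The walk performs this rearrangement if, during a time $1/b_r$, the chosen clocks ring once each in the prescribed order and there is no other ring in $B_{r+1}(i)$. This has probability
\[
e^{-|B_{r+1}(i)|/b_r}\,\frac{b_r^{-\ell}}{\ell!}\ge e^{-1}b_r^{-2\ell}\ge e^{-a_r/4}\ .
\]
\epf

\subsection{Waiting times}

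We condition on the history up to the time when $c_m$ is satisfied, and suppose that $F_m$ has (P1)--(P4). Let $u_t$ be the fraction of variables that $X^{(m)}$ has not flipped by time $t$. This is the persistence function familiar from kinetically constrained models \cite{RS}. Given that $c_{m+1}$ is violated by $\sigma^{(m)}$, its $K$ variables are independent and uniform, and the wait ends as soon as one of them is flipped. Writing $\Prob'$ for the probability conditional on this violation, we have
\begin{equation}
\Prob'[G_m,\ w_{m+1}>t]=\E[u_t^K;\ G_m]\ .
\label{eq:persist}
\end{equation}

While the walk is mobile and $u_t\ge1-\rho/2$, new variables are flipped at total rate at least $\rho N/2$. Comparison with a Poisson process gives $\Prob[G_m,\ u_1>1-\rho/3]=o(1)$, and therefore
\begin{equation}
\Prob'[G_m,\ w_{m+1}>1]\le e^{-L^3/6}+o(1)\ .
\label{eq:tail0}
\end{equation}

Next fix $r\le R$. For integer $t$, put $\tilde u_t=u_t$ if $u_t\ge6s_r$ and the walk is mobile at times $0,1,\ldots,t$, and put $\tilde u_t=0$ otherwise. If $\tilde u_t>0$, Lemma~\ref{lem:repair} applies to at least half of the unflipped variables. Hence $\E\tilde u_{t+1}\le(1-\frac12e^{-a_r/4})\,\E\tilde u_t$, and
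\[
\Prob[G_m,\ u_{T_r}\ge6s_r]\le\frac1{6s_r}\exp\bigl(-\tfrac12e^{3a_r/4}\bigr)\le s_r^K\ .
\]
Inserting this in Eq.~(\ref{eq:persist}), we obtain
\begin{equation}
\Prob'[G_m,\ w_{m+1}>T_r]\le(7s_r)^K\ .
\label{eq:tail}
\end{equation}

Define $Z_{m+1}=\ln(1+\min\{w_{m+1},T_R\})$ if the process has reached $\sigma^{(m)}$, the formula $F_m$ has (P1)--(P4), and $G_m$ holds. Otherwise put $Z_{m+1}=0$. Since $\ln(1+T_r)\le a_r+1$, Eqs.~(\ref{eq:tail0}) and (\ref{eq:tail}) bound the conditional mean of $Z_{m+1}$ by
\[
2^{-K}\Bigl[\ln2+(K^2+1)\bigl(e^{-L^3/6}+o(1)\bigr)+\sum_{r\ge1}(a_{r+1}+1)(7s_r)^K\Bigr]\le0.9\cdot2^{-K}\ .
\]
Here we used that the $r$-th term of the sum is at most $2(7\cdot5^4/L^2)^K(25/\sqrt K)^{K(r-1)}$. The same calculation with $(a_{r+1}+1)^2$ bounds the conditional second moment uniformly in $N$. By Chebyshev's inequality for martingales, w.h.p.
\begin{equation}
\sum_{m\le M}Z_m\le\mu\ .
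\label{eq:Z}
\end{equation}
Moreover, Eq.~(\ref{eq:tail}) with $r=R$ is at most $7^KN^{-2}$. So w.h.p., at every $m<M$, properties (P1)--(P4) and $G_m$ together imply $w_{m+1}\le T_R$.

We now work on the event that this last statement, Eqs.~(\ref{eq:budget}) and (\ref{eq:Z}), and the conclusions of Lemmas~\ref{lem:mobile} and \ref{lem:typical} all hold. Suppose inductively that $G_0,\ldots,G_{m-1}$ hold and that $w_1,\ldots,w_m\le T_R$. Then
\[
\sum_{l\le m}\ln(1+w_l)=\sum_{l\le m}Z_l\le\mu\ ,\qquad\text{so}\qquad\Gamma_m\le(2L+2)\mu\le\Gamma_*\ .
\]
Lemma~\ref{lem:mobile} gives $G_m$, and then $w_{m+1}\le T_R$. The induction continues up to $M$. It yields $\mathcal A(\alpha)\le1$ and $\tau(\alpha)\le MT_R$, which proves part (a).

\section{Replica counting theory on the jamming transition}
\label{sec:upper}

To prove parts (b) and (c) we set
\begin{equation}
\beta=\frac{\epsilon}{25}\ ,\quad\theta=\beta^2\ ,\quad J=\lfloor K^\theta\rfloor\ ,\quad
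m_1=\lceil(1+10\beta)\alpha_*N\rceil\ ,\quad m_2=\lceil3\beta\alpha_*N\rceil\ .
\end{equation}
Call a set of configurations {\em small} if it has at most $\exp(2\beta LN/K)$ elements.

If $C_m$ is small, then w.h.p.\ the process jams within the next $m_2$ clauses. Indeed, all its later configurations lie in $C_m$, and these clauses are independent of $C_m$. The expected number of elements of $C_m$ that satisfy all of them is at most
\begin{equation}
|C_m|\,(1-2^{-K})^{m_2}\le e^{-\beta LN/K}\ .
\label{eq:kill}
\end{equation}
It remains to show that the cluster becomes small.

\subsection{Lists of replicas}

Let ${\bf x}=(x_0,\ldots,x_j)$ be a list of configurations, with $j$ independent of $N$. Let $I,I_1,\ldots,I_K$ be independent uniform indices in $\{1,\ldots,N\}$. We write $H({\bf x})$ for the Shannon entropy of $(x_1(I),\ldots,x_j(I))$ conditional on $x_0(I)$. The {\em pattern} of a replica $x$ is the vector $(x(I_1),\ldots,x(I_K))$, and $Q({\bf x})$ is the expected number of distinct patterns in the list. We define the {\em gain}
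\begin{equation}
g({\bf x})=(1+10\beta)L\,Q({\bf x})-K\,H({\bf x})\ .
\end{equation}

Once the variables of a clause are chosen, each pattern is forbidden by exactly one choice of signs. A random clause is therefore violated by some member of the list with probability $2^{-K}Q({\bf x})$. The type of the list is the empirical distribution of its columns $(x_0(i),\ldots,x_j(i))$, and it determines $H$ and $Q$. There are polynomially many types, and for fixed $x_0$ at most $e^{NH}$ lists have a given type \cite{CT}. So for fixed $x_0$, $j$ and $g_0$, and for any batch of $m_1$ random clauses,
\begin{equation}
\Prob\bigl[\text{some list of solutions $(x_0,\ldots,x_j)$ of the batch has }g\ge g_0\bigr]\le e^{-g_0N/K+O(\ln N)}\ .
\label{eq:first}
\end{equation}

The next lemma adapts the construction of Ref.~\cite{BH}. We use only $K^\theta$ replicas, and this is what brings the constant down to one.

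\begin{lemma}
\label{lem:ladder}
Let $C$ be a set of configurations that is connected by single-spin flips and is not small. For every $x_0\in C$ there are $x_1,\ldots,x_J\in C$ with $g(x_0,\ldots,x_J)\ge J\theta L$.
\end{lemma}

\pf
Suppose that $x_0,\ldots,x_{j-1}$ have been chosen, with $j\le J$. Let $h(x)$ be $K$ times the entropy of $x(I)$ conditional on the old column $(x_0(I),\ldots,x_{j-1}(I))$. By counting types, at most $\exp(\beta LN/K+O(\ln N))$ configurations have $h<\beta L$. So some point of $C$ has $h\ge\beta L$. Also $h(x_0)=0$, and a single flip changes $h$ by $o(1)$. Following a path in $C$, we find $x_j$ with $h(x_j)=\beta L+o(1)$. Adding $x_j$ to the list increases $KH$ by this amount.

We now bound the increase of $Q$. Among the variables with the same old column as $i$, let $p(i)$ be the fraction on which $x_j$ takes the value $x_j(i)$. Put $Y(i)=-L^{-1}\ln p(i)$. Then $K\,\E Y(I)=\beta+o(1)$. Since spins take two values, $\Prob[Y(I)>y]\le2K^{-y}$. Truncating $Y$ at $1$ therefore lowers $K\,\E Y(I)$ by at most $K\int_1^\infty2K^{-y}dy=2/L$. The sum
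\[
S=\sum_{k=1}^K\min\{Y(I_k),1\}
\]
has a mean $\beta'$ with $|\beta'-\beta|\le2/L+o(1)$, and $\E S^2\le\beta'+\beta'^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Prob[S>2\theta]\ge\frac{(\beta'-2\theta)^2}{\beta'+\beta'^2}\ .
\label{eq:PZ}
\end{equation}
At $\beta'=\beta$ the right side is $\beta(1-2\beta)^2/(1+\beta)\ge\beta(1-5\beta)$.

Condition on the old columns at $I_1,\ldots,I_K$. This fixes the $j$ old patterns. The realized pattern of $x_j$ has conditional probability $\prod_kp(I_k)\le K^{-S}$. Hence the probability that $S>2\theta$ and the new pattern equals an old one is at most $jK^{-2\theta}\le K^{-\theta}$. Together with Eq.~(\ref{eq:PZ}), this shows that $Q$ increases by at least $\beta(1-6\beta)$ when $K$ is large.

The gain thus increases by at least
\[
\beta L\bigl[(1+10\beta)(1-6\beta)-1\bigr]-o(1)\ge\theta L\ ,
\]
where we used $\beta\le1/50$. The list $(x_0)$ has positive gain, so $J$ steps prove the lemma.
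\epf

\subsection{The case of the unbiased walk}

Let $\alpha=(1+\epsilon)\alpha_*$, so that $\mu\le2LN/K$ and $m_1+m_2\le M$. Suppose that {\tt SEQSAT} has not jammed and that $\mathcal A(\alpha)<K^{\theta/2}$. Apart from an event of probability $o(1)$, Eq.~(\ref{eq:budget}) then gives
\begin{equation}
\Gamma_{m_1}\le(2L+2K^{\theta/2})\,\mu\le\frac{J\theta LN}{2K}\ .
\label{eq:Gb}
\end{equation}

If $C_{m_1}$ is not small, Lemma~\ref{lem:ladder} provides a list of solutions of $F_{m_1}$ that starts at $\sigma^{(m_1)}$ and has gain at least $J\theta L$. By Eqs.~(\ref{eq:transfer}) and (\ref{eq:first}), the probability that this happens together with Eq.~(\ref{eq:Gb}) is at most
\[
\exp\Bigl(\frac{J\theta LN}{2K}-\frac{J\theta LN}{K}+O(\ln N)\Bigr)=o(1)\ .
\]
By Eq.~(\ref{eq:kill}), the probability that $C_{m_1}$ is small and the process survives to $M$ is also $o(1)$. Our supposition therefore has probability $o(1)$. Since $\theta/2=\epsilon^2/1250$, this proves part (b).

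\subsection{The case of an arbitrary search rule}

For a general rule Lemma~\ref{lem:weight} is not available. We use two batches of clauses instead. The first batch leaves the process with few configurations to choose from.

\begin{lemma}
\label{lem:all}
W.h.p.\ every cluster of $F_{m_1}$ has at most $\exp(4L^2N/K)$ elements.
\end{lemma}

\pf
Suppose that a cluster $C$ is larger. We construct $K$ blocks in $C$, each a list of $J+1$ solutions with gain at least $J\theta L$. The first block is given by Lemma~\ref{lem:ladder}.

Given some of the blocks, let $C'$ be the set of points of $C$ at Hamming distance less than $3LN/K$ from one of their members. The volume bound for Hamming balls gives $|C'|\le K(J+1)\exp(3L^2N/K)$. As $C$ is connected, each connected component of $C\setminus C'$ contains a neighbor of $C'$. So there are at most $N|C'|$ components, and one of them is not small. We obtain the next block by applying Lemma~\ref{lem:ladder} to this component, starting at a neighbor of $C'$.

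Concatenate the blocks into one list ${\bf x}$. The first member of each later block is within distance $3LN/K+1$ of an earlier replica, so it adds at most $3L^2+o(1)$ to $KH$. Since conditioning reduces entropy, the rest of the block adds at most the value of $KH$ for that block alone.

Replicas in different blocks are at distance at least $3LN/K$. Their patterns coincide with probability at most $(1-3L/K)^K\le K^{-3}$. Hence $Q({\bf x})$ is at least the sum of $Q$ over the blocks, minus $(J+1)^2/K$. Combining these estimates,
\[
g({\bf x})\ge K\bigl(J\theta L-3L^2-o(1)\bigr)-\frac{2L(J+1)^2}{K}\ge K\ .
\]
By Eq.~(\ref{eq:first}) and a union bound over $x_0$, such a list exists with probability at most $2^Ne^{-N+O(\ln N)}=o(1)$.
\epf

Now condition on the history up to stage $m_1$, with $|C_{m_1}|\le\exp(4L^2N/K)$. The next $m_1$ clauses form a batch that is independent of this history. Suppose that the process survives this batch and that $C_{2m_1}$ is not small. Lemma~\ref{lem:ladder} then gives a list of solutions of the batch with gain at least $J\theta L$, whose first member lies in $C_{2m_1}\subseteq C_{m_1}$. By Eq.~(\ref{eq:first}) and a union bound over $C_{m_1}$, this has probability at most
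\[
\exp\Bigl((4L^2-J\theta L)\frac NK+O(\ln N)\Bigr)=o(1)\ .
\]
So w.h.p.\ the process has either jammed by stage $2m_1$ or reached a small cluster. By Eq.~(\ref{eq:kill}) it then jams by stage
\[
2m_1+m_2\le(2+23\beta)\alpha_*N+3<(2+\epsilon)\alpha_*N\ .
\]
This proves part (c).

\section{Conclusion and further discussions}
\label{sec:conclusion}

In this work we determined the large-$K$ scale on which {\tt SEQSAT} slows down and jams. Its mean activation barrier passes from at most one to at least a power of $K$ at density $(1+o_K(1))2^K\ln K/K$. To leading order this confirms the identification with the clustering transition that Ref.~\cite{Zhou} proposed from simulations. The scaling $2^K\ln2$ cannot describe the jamming point of {\tt SEQSAT}, nor that of any other sequential process.

Several questions are not settled by our argument. For the permanent jam, Eq.~(\ref{eq:strict}) leaves a factor of two. The reason is that Lemma~\ref{lem:weight} loses its force once the waiting times become very long. We expect the constant to be one for the unbiased walk, and we do not know whether a more elaborate rule can attain two.

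Below the transition, Eq.~(\ref{eq:tail0}) shows that the great majority of violated clauses are satisfied within one sweep. Our bound on the total search time, however, is only subexponential in $N$, because it allows for rare and very unfavorable local environments. The linear growth of $\tau$ with $N$ seen in simulations remains to be proved. Finally, the proofs require large $K$ and say nothing about $K=3$, where the observed jamming point lies well above $\alpha_d$.

\end{document}
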